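\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The enclosure method with a single point on the graph of the
response operator: a short proof of the distance formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata showed that one pair of Neumann and Dirichlet data for the wave
equation, taken on the surface of a body over a finite time interval,
gives the distance from a ball outside the body to a sound-hard obstacle
inside it. A short proof of this theorem is presented, with the same
hypotheses and the same observation time. Once the wave is extended by
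zero into the obstacle, the indicator function is a single squared norm
up to a small error. One cutoff function, together with the support and
the sign of the free wave, determines the decay rate of this norm.
No stationary comparison solution, lifting of traces or evaluation of
volume potentials is needed. The borderline observation time, excluded
from the original statement, is covered as well.

\noindent AMS: 35R30, 35L05

\noindent KEY WORDS: enclosure method, inverse obstacle problem,
wave equation, response operator, Kirchhoff's formula.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem
of Ikehata \cite{IV}. We begin with its setting.

Let $\Omega\subset\R^3$ be a bounded domain and $D$ a nonempty open set,
both with $C^2$-boundary, such that $\overline D\subset\Omega$ and
$G=\Omega\setminus\overline D$ is connected. The outward unit normals of
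$\Omega$ and $D$ are written $\nu$. For $0<T<\infty$ and Neumann data
$f$, consider
\begin{equation}\label{u}
\left\{
\begin{array}{ll}
(\partial_t^2-\Delta)u=0 & \text{in } G\times\,]0,T[,\\[1mm]
u(\cdot,0)=\partial_tu(\cdot,0)=0 & \text{in } G,\\[1mm]
\partial_\nu u=0 & \text{on } \partial D\times\,]0,T[,\\[1mm]
\partial_\nu u=f & \text{on } \partial\Omega\times\,]0,T[.
\end{array}
\right.
\end{equation}

\noindent{\bf Problem.} Choose one $f$ so that the values of $u$ on
$\partial\Omega\times\,]0,T[$ give information about the position of the
unknown obstacle $D$.

\medskip

The choice made in \cite{IV} is as follows. Take an open ball $B$ with
center $p$ and radius $\eta$ such that
$\overline B\cap\overline\Omega=\emptyset$, and put
$\Psi_B(x)=\max\{\eta-|x-p|,0\}$. Let $v$ be the free wave determined by
\begin{equation}\label{v}
\left\{
\begin{array}{ll}
(\partial_t^2-\Delta)v=0 & \text{in } \R^3\times\,]0,T[,\\[1mm]
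v(\cdot,0)=0,\quad \partial_tv(\cdot,0)=\Psi_B & \text{in } \R^3,
\end{array}
\right.
\end{equation}
and prescribe $f=\partial_\nu v$ in \eqref{u}. As in \cite{IV}, $u$ and
$v$ denote the unique solutions in the class
\begin{equation}\label{class}
C^2([0,T],L^2)\cap C^1([0,T],H^1)\cap C([0,T],H^2)
\end{equation}
over $G$ and $\R^3$, respectively, which standard semigroup theory
provides. Beyond this we use only Kirchhoff's formula
\begin{equation}\label{K}
v(x,t)=\frac{t}{4\pi}\int_{S^2}\Psi_B(x+t\omega)\,d\omega.
\end{equation}
See \cite[Section 2.4.1]{E} for smooth data. The formula passes to the
continuous function $\Psi_B$ by mollification.

For $\tau>0$ put
\[
w_B=\int_0^Te^{-\tau t}u(\cdot,t)\,dt,\qquad
w_B^0=\int_0^Te^{-\tau t}v(\cdot,t)\,dt.
\]
The {\it indicator function}, which is computable from the observed
data, is
\begin{equation}\label{I}
I_{\partial\Omega}(\tau;B)
=\int_{\partial\Omega}(w_B-w_B^0)\,\partial_\nu w_B^0\,dS.
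\end{equation}

\begin{theorem}\label{main}
{\rm (i)} Suppose that
\begin{equation}\label{T}
T>2\dist(D,B)-\dist(\Omega,B).
\end{equation}
Then $I_{\partial\Omega}(\tau;B)>0$ for all sufficiently large $\tau$, and
\begin{equation}\label{log}
\lim_{\tau\to\infty}\frac1\tau\log I_{\partial\Omega}(\tau;B)
=-2\dist(D,B).
\end{equation}

{\rm (ii)} For every $T>0$,
\begin{equation}\label{alt}
\lim_{\tau\to\infty}e^{\tau T}I_{\partial\Omega}(\tau;B)=
\begin{cases}
\infty & \text{if } T>2\dist(D,B),\\
0 & \text{if } T\le 2\dist(D,B).
\end{cases}
\end{equation}
\end{theorem}

This is Theorem 1.1 of \cite{IV} with the case $T=2\dist(D,B)$ added.
For that case \cite{IV} records only
$e^{\tau T}I_{\partial\Omega}(\tau;B)=O(\tau^4)$. Since
$\dist(D,B)+\eta$ is the distance from $p$ to $D$, the theorem yields
the largest open ball centered at $p$ that does not meet the obstacle.

\subsection{Comparison with the previous proofs}

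The time domain enclosure method is due to Ikehata. See \cite{I} for the
wave equation in an exterior domain and \cite{S} for a survey.
The proof in \cite{IV} starts by splitting the indicator function into
an energy $J$ over $D$, an energy $E$ over $G$ and a remainder.
It then takes four further steps:
\begin{itemize}
\item[(a)] $E$ is bounded in terms of $J$ by lifting a trace from
$\partial D$ into $D$;
\item[(b)] $w_B^0$ is compared with the solution $v_0$ of
$(\Delta-\tau^2)v_0+\Psi_B=0$ in $\R^3$;
\item[(c)] the volume potential $v_0$ is computed explicitly, in an
appendix;
\item[(d)] a lower bound for an integral of Laplace type over $D$,
which relies on the regularity of $\partial D$, is quoted from earlier
papers.
\end{itemize}
The sequels \cite{V} and \cite[Section 4]{VI} apply the same scheme to
other inputs. The latter concerns thermoelasticity, and its Theorem 4.1
includes the borderline time for that problem. For inclusions in the
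whole space, Kawashita and Kawashita \cite{KK} also work with a
stationary potential, whose energy they bound from below by integrating
over cones.

The proof below dispenses with (a)--(d). We allow test functions to jump
across $\partial D$, so that $J+E$ becomes one squared norm. In place of
(a), a cutoff compares this norm with the energy of $w_B^0$ in the
$2/\tau$-neighbourhood of $D$. Enlarging $D$ by this amount costs only a
constant factor in the final bound. Steps (b)--(d) disappear, since the
decay rate of $w_B^0$ can be read from its definition: $v$ is
nonnegative, and it first reaches $D$ at time $\dist(D,B)$. The longer
route of \cite{IV} also gives a lower bound with an explicit power of
$\tau$. That bound is not part of the theorem and is not pursued here.

Several ingredients come from earlier work. The reduction to an energy
is Ikehata's: formula \eqref{rep} below is a compact form of
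\cite[Proposition 2.1]{IV}, with a shorter derivation. Stationary
identities of this kind are familiar from size estimates for cavities
\cite{AMR}. Allowing jumps across a surface is the device of Neumann
bracketing, and the cutoff argument is of Caccioppoli type. Kirchhoff's
formula appears in \cite{V}, where it gives the support of the free wave
and is used to evaluate a volume potential.

\section{Proof of Theorem 1.1}

Write $d=\dist(D,B)$ and $d_0=\dist(\Omega,B)$, so that $0<d_0\le d$.
All functions are real valued and $\tau\ge1$. The constants $C$, and
those implied by $O(\cdot)$, do not depend on $\tau$, on the test
function $\varphi$ or on the set $U$ below.

We work in the space $H=H^1(\Omega\setminus\partial D)=H^1(D)\oplus H^1(G)$
with
\[
\langle\varphi,\psi\rangle
=\int_{\Omega\setminus\partial D}
(\nabla\varphi\cdot\nabla\psi+\tau^2\varphi\psi)\,dx,
\qquad
\|\varphi\|=\langle\varphi,\varphi\rangle^{1/2}.
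\]
For an open set $U\subset\Omega$, the symbol $\|\varphi\|_U$ means that
the integral is taken over $U\setminus\partial D$ only. Since
$\partial D$ has measure zero, $H^1(\Omega)$ is a subspace of $H$. Define
\[
w=\begin{cases} w_B & \text{in } G,\\ 0 & \text{in } D,\end{cases}
\qquad w_0=w_B^0|_\Omega,\qquad R=w-w_0,
\]
and
\[
\ell(\varphi)=\int_{\partial\Omega}\varphi\,\partial_\nu w_0\,dS,
\qquad\varphi\in H.
\]
Thus $w,R\in H$, $w_0\in H^1(\Omega)$ and
$I_{\partial\Omega}(\tau;B)=\ell(R)$.

\subsection{A representation formula of the indicator function}

\begin{proposition}\label{prop}
We have
\begin{align}
\langle w,\varphi\rangle&=\ell(\varphi)+O(e^{-\tau T}\|\varphi\|)
&&\text{for }\varphi\in H,\label{weak}\\
\langle R,\varphi\rangle&=O(e^{-\tau T}\|\varphi\|)
&&\text{for }\varphi\in H^1(\Omega),\label{orth}
\end{align}
and consequently
\begin{equation}\label{rep}
I_{\partial\Omega}(\tau;B)
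=\|R\|^2+O\bigl(e^{-\tau T}(\|R\|+\|w_0\|)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $\varphi\in H$, Green's formula and \eqref{u} give
\begin{equation}\label{green}
\int_G(\varphi\,\partial_t^2u+\nabla\varphi\cdot\nabla u)\,dx
=\int_{\partial\Omega}\varphi\,\partial_\nu v\,dS.
\end{equation}
Multiply by $e^{-\tau t}$ and integrate over $]0,T[$. Two integrations
by parts in $t$ yield
\[
\langle w,\varphi\rangle=\ell(\varphi)
-e^{-\tau T}\int_G\bigl(\partial_tu(x,T)+\tau u(x,T)\bigr)\varphi\,dx.
\]
This proves \eqref{weak}, because
$\tau\|\varphi\|_{L^2(\Omega)}\le\|\varphi\|$.
The initial data of $v$ vanish in $\Omega$, so the same computation for
$v$ on $\Omega$ gives
$\langle w_0,\varphi\rangle=\ell(\varphi)+O(e^{-\tau T}\|\varphi\|)$ for
$\varphi\in H^1(\Omega)$. Subtraction gives \eqref{orth}. To obtain
\eqref{rep}, apply \eqref{weak} and \eqref{orth} to the identity
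$\|R\|^2=\langle w,R\rangle-\langle R,w_0\rangle$.
\end{proof}

\subsection{Estimating the terms of the representation formula}

The first lemma bounds $\|R\|$ on both sides by the free wave.

\begin{lemma}\label{cut}
Let $\tau>2/\dist(D,\partial\Omega)$ and
$D_\tau=\{x\mid\dist(x,D)<2/\tau\}$. Then
\[
\|w_0\|_D\le\|R\|\le2\|w_0\|_{D_\tau}+Ce^{-\tau T}.
\]
\end{lemma}

\begin{proof}
The left inequality holds since $R=-w_0$ in $D$. For the right one, set
\[
\zeta(x)=\min\bigl\{1,\max\{0,\,2-\tau\dist(x,D)\}\bigr\}.
\]
From $0\le\zeta\le1$ and $|\nabla\zeta|\le\tau$ we see that both
$\|\zeta R\|$ and $\|(1-\zeta)R\|$ are at most $2\|R\|$. Since $\zeta=1$
near $\overline D$, we have $(1-\zeta)R\in H^1(\Omega)$. Since $\zeta=0$
outside $D_\tau$, and $\overline{D_\tau}\subset\Omega$, we have
$\ell(\zeta R)=0$. Hence \eqref{orth}, \eqref{weak} and the
Cauchy--Schwarz inequality, applied in this order to the three terms,
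give
\begin{align*}
\|R\|^2
&=\langle R,(1-\zeta)R\rangle+\langle w,\zeta R\rangle
-\langle w_0,\zeta R\rangle\\
&\le\bigl(Ce^{-\tau T}+2\|w_0\|_{D_\tau}\bigr)\|R\|.\qedhere
\end{align*}
\end{proof}

The second lemma converts the arrival time of the free wave into a
decay rate.

\begin{lemma}\label{free}
{\rm (i)} For every nonempty open set $U\subset\Omega$,
\[
\|w_0\|_U\le C\tau^{-1}e^{-\tau\dist(U,B)}.
\]

{\rm (ii)} If $d<s\le T$, there is $c_s>0$, independent of $\tau$, such
that
\[
\|w_0\|_D\ge c_se^{-\tau s}.
\]
\end{lemma}

\begin{proof}
By \eqref{K}, $v$ is continuous and nonnegative. For $t>0$ we have
$v(x,t)>0$ exactly when the sphere with center $x$ and radius $t$
meets $B$.

(i) Put $a=\dist(U,B)$. Then $v(\cdot,t)=0$ in $U$ for $t\le a$, which
settles the case $T\le a$. For $a\le t\le T$, \eqref{class} gives
\[
\|v(\cdot,t)\|_U\le\tau\|v(\cdot,t)-v(\cdot,a)\|_{H^1(\R^3)}
\le C\tau(t-a).
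\]
Therefore
$\|w_0\|_U\le C\tau\int_a^\infty(t-a)e^{-\tau t}\,dt
=C\tau^{-1}e^{-\tau a}$.

(ii) Since $v\ge0$, we have $w_0\ge e^{-\tau s}g\ge0$, where
$g=\int_0^sv(\cdot,t)\,dt$. Choose $x\in D$ and $y\in B$ with $|x-y|<s$.
Then $v(x,|x-y|)>0$, so the continuous function $g$ is positive at $x$.
Thus one can take $c_s=\|g\|_{L^2(D)}$.
\end{proof}

We have $\dist(D_\tau,B)\ge d-2/\tau$. So Lemmas \ref{cut} and
\ref{free} (i) give, for every fixed $T>0$ and all large $\tau$,
\begin{equation}\label{upper}
\|R\|\le C(\tau^{-1}e^{-\tau d}+e^{-\tau T}).
\end{equation}
Lemma \ref{free} (i) also gives $\|w_0\|\le Ce^{-\tau d_0}$. Since
$d_0\le d$, formula \eqref{rep} becomes
\begin{equation}\label{final}
I_{\partial\Omega}(\tau;B)
=\|R\|^2+O\bigl(e^{-\tau(T+d_0)}+e^{-2\tau T}\bigr).
\end{equation}

\subsection{Proof of \eqref{log}}

Condition \eqref{T} says that $T+d_0>2d$, and it implies $T>d$.
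By Lemma \ref{cut}, Lemma \ref{free} (ii) and \eqref{upper}, for each
$s\in\,]d,T]$ and all large $\tau$,
\[
c_se^{-\tau s}\le\|R\|\le Ce^{-\tau d}.
\]
As $s$ can be arbitrarily close to $d$, we get
$\tau^{-1}\log\|R\|^2\to-2d$. Both exponents $T+d_0$ and $2T$ in
\eqref{final} exceed $2d$, and so
$I_{\partial\Omega}(\tau;B)/\|R\|^2\to1$. This proves the positivity for
large $\tau$ as well as \eqref{log}.

\subsection{Proof of \eqref{alt}}

If $T>2d$, then \eqref{T} holds, and \eqref{log} gives
$e^{\tau T}I_{\partial\Omega}(\tau;B)=e^{\tau(T-2d+o(1))}\to\infty$.
If $T\le2d$, then \eqref{upper} and \eqref{final} give
\[
e^{\tau T}|I_{\partial\Omega}(\tau;B)|
\le C\bigl(\tau^{-2}e^{\tau(T-2d)}+e^{-\tau d_0}+e^{-\tau T}\bigr)\to0.
\]
Theorem \ref{main} is proved.\hfill$\Box$

\begin{remark}
The connectedness of $G$ was never used. The regularity of $\partial D$
entered only through the direct problem and the fact that $\partial D$
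has measure zero. The proof therefore applies unchanged to any nonempty
open $D$ with $\overline D\subset\Omega$ whose boundary has measure
zero, and to any $u\in C^2([0,T],L^2(G))\cap C([0,T],H^1(G))$ that has
zero initial data and satisfies \eqref{green} for all
$\varphi\in H^1(G)$.
\end{remark}

\section{Conclusion}

The distance formula rests on two facts. The first is variational: up to
the error caused by stopping the observation at time $T$, the indicator
function is $\|R\|^2$, and $\|R\|$ is controlled on both sides by the
free wave in and near the obstacle. The second is that the free wave is
nonnegative and reaches the obstacle at time $\dist(D,B)$. Condition
\eqref{T} is exactly what makes the error bound in \eqref{final} decay at
a faster exponential rate than $\|R\|^2$. The first fact uses no special
form of $v$, only that it solves the wave equation in $\Omega$ with zero
initial data in the class \eqref{class}. It is therefore also available
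for other inputs, such as the time-reversed one of \cite{V}.

\end{document}
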